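\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\ga}{\alpha}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\gs}{\sigma}

\begin{document}

\title[The McCoy-Wu singularity in the continuum limit]{A short proof of the
McCoy-Wu singularity\\ in the continuum limit of random matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the weak disorder approximation of McCoy and Wu, the free energy of the two
dimensional Ising model with columnar disorder reduces to the integral of a
ratio of modified Bessel functions. Comets, Giacomin and Greenblatt proved that
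this integral is $C^\infty$ but not analytic at the critical point, and they
found the sharp growth of its Taylor coefficients. We give a short proof of
their theorem. An integration by parts and Hadamard's factorization express the
coefficients exactly through power sums of zeros, and the inequality
$\pi^2/6<2$ shows that one pair of zeros dominates. We also obtain analyticity
everywhere off the imaginary axis, which those authors had conjectured.

\bigskip
\noindent\emph{AMS subject classification (2020 MSC)}: 82B44, 82B27, 33C10.
\end{abstract}

\maketitle

\section{Introduction}

When the disorder of a lattice model varies in one direction only, the free
energy can often be computed from the Lyapunov exponent of a product of random
matrices. A basic example is the product of independent copies of
\begin{equation}
\label{eq:matrix}
\begin{pmatrix} 1&\gep\\ \gep Z& Z\end{pmatrix}\,,
\end{equation}
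with $Z$ a positive random variable. This is the transfer matrix of the random
field Ising chain \cite{DH}. It also governs the two dimensional Ising model
with columnar disorder, whose free energy is essentially the integral of the
Lyapunov exponent over $\gep$. McCoy and Wu \cite{MW} studied this integral for
weak disorder and predicted a phase transition of infinite order. Comets,
Giacomin and Greenblatt \cite{CGG} identified the approximation in \cite{MW} as
a diffusion limit, or \emph{continuum limit}, and proved the prediction in that
limit. This last theorem is the hardest result of \cite{CGG}, and it is the one
that we prove here.

\subsection{The continuum limit and its free energy}

For $\ga\in\bbC$ and $x>0$ the modified Bessel function of the second kind is
\begin{equation}
\label{eq:K}
K_\ga(x)\,:=\,\int_0^\infty e^{-x\cosh t}\cosh(\ga t)\dd t
\,=\,\frac12\int_{\bbR}e^{\ga t-x\cosh t}\dd t\,.
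\end{equation}
It is even and entire in $\ga$, and positive for real $\ga$. Fix any $\eta>0$
and set
\begin{equation}
\label{eq:F}
f(\ga,x)\,:=\,\frac{xK_{\ga-1}(x)}{K_\ga(x)}
\qquad\text{and}\qquad
F(\ga)\,:=\,\int_0^\eta f(\ga,x)\dd x\,.
\end{equation}
To see where these functions come from, replace $\gep$ by $\gep\Delta$ in
\eqref{eq:matrix} and let $\log Z$ be Gaussian with mean $-\ga\gs^2\Delta/2$ and
variance $\gs^2\Delta$. For $\gep>0$, the Lyapunov exponent divided by $\Delta$
tends to $(\gs^2/4)f(\ga,4\gep/\gs^2)$ as $\Delta\searrow0$
\cite[Theorems~1.1 and~1.6]{CGG}. Thus $F$ plays the role of the free energy, and
$\ga$ measures the distance from the critical temperature
\cite[Appendix~A]{CGG}. These facts serve only as motivation in what follows.

\subsection{The singularity at the critical point}

We write $\gamma=-\Gamma'(1)$ for Euler's constant, and $\sim$ means that the
ratio of the two sides tends to one.

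\begin{theorem}
\label{th:main}
The integral defining $F$ converges absolutely for $\ga=0$ and for
$\Re\ga\neq0$. Moreover:
\begin{enumerate}
\item $F$ is holomorphic on $\{\ga\in\bbC:\Re\ga\ne0\}$, hence real analytic on
$\bbR\setminus\{0\}$;
\item $F$ is $C^\infty$ on $\bbR$;
\item the coefficients $c_m:=F^{(m)}(0)/m!$ satisfy $c_1=-\eta$, $c_{2n+1}=0$
for $n\ge1$, and
\begin{equation}
\label{eq:main}
c_{2n}\,\stackrel{n\to\infty}{\sim}\,
4e^{-\gamma}(-1)^{n+1}\frac{(2n-1)!}{\pi^{2n}}\,.
\end{equation}
\end{enumerate}
In particular the Taylor series of $F$ at $0$ has zero radius of convergence,
so $F$ is not analytic at $0$.
\end{theorem}

This is \cite[Theorem~1.7]{CGG} with a larger domain of analyticity. In
\cite{CGG} item (1) is proved for $0<|\Re\ga|<1$, and the extension to
$\Re\ga\neq0$ is conjectured.

\begin{rem}
The statement in \cite{CGG} has $c_1=4\eta$, which is a slip. That value is
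deduced there from the identity $F(-\ga)=F(\ga)+2\eta\ga$
\cite[Remark~5.1]{CGG}. The identity is correct, and it gives $c_1=-\eta$.
\end{rem}

Like the result in \cite{CGG}, Theorem~\ref{th:main} is about the continuum
limit only. It does not settle the prediction of McCoy and Wu at fixed disorder
strength, a problem discussed in \cite{GG}.

\subsection{On the proof and on earlier work}

The only earlier proof we know is the one in \cite[Section~5.2]{CGG}, which
works with the ratio $f$. Numerator and denominator are expanded in series and
estimated in several complex domains. Then all the poles are located, the first
residue is computed to second order, and Cauchy estimates are applied after the
two closest poles have been subtracted. We owe to \cite{CGG} the insight that
these two poles, which lie near $\pm i\pi/(\log(2/x)-\gamma)$, produce
\eqref{eq:main} through a Gamma integral.

We integrate by parts instead, and work with $\log K_\ga(x)$. This is a sum over
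the zeros of $\ga\mapsto K_\ga(x)$ in which all zeros have the same weight, so
there are no residues to compute. The zeros are imaginary, so they all
contribute with the same sign to a given Taylor coefficient. As a result one
explicit quantity, the second derivative at $\ga=0$, bounds the derivatives of
every order and also controls all the zeros beyond the first pair.

The tools are classical. That the zeros are imaginary is a theorem of P\'olya
\cite{Polya}, and this fact is also used in \cite{CGG}. We include the standard
Sturm-Liouville proof; see \cite{Lagarias} for its history. Writing cumulants as
power sums of imaginary zeros is familiar from Lee-Yang theory, notably from
Newman's work \cite{Newman}. Comparing a first zero with such sums goes back to
Euler and Rayleigh \cite[\S15.5]{Watson}.

\smallskip

We quote \emph{Hadamard's theorem} \cite[Chapter~5]{SS} in the following form.
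If $\varphi$ is entire of order less than one and $\varphi(0)\ne0$, then its
zeros $z_k$, repeated according to multiplicity, satisfy
$\sum_k1/|z_k|<\infty$, and $\varphi(z)=\varphi(0)\prod_k(1-z/z_k)$. We also
quote three textbook formulas \cite[10.29.2, 10.25.1, 10.25.3]{DLMF}, valid for
every $\ga\in\bbC$, in which primes are derivatives in $x$:
\begin{gather}
\label{eq:rec}
xK_\ga'(x)\,=\,-xK_{\ga-1}(x)-\ga K_\ga(x)\,,\\
\label{eq:ode}
x^2K_\ga''(x)+xK_\ga'(x)\,=\,(x^2+\ga^2)K_\ga(x)\,,\\
\label{eq:infty}
K_\ga(x)\,\stackrel{x\to\infty}{\sim}\,\sqrt{\pi/(2x)}\,e^{-x}\,.
\end{gather}
Section~\ref{sec:zeros} contains two lemmas on $K_\ga(x)$, and
Section~\ref{sec:proof} deduces the theorem from them.

\section{On the zeros of the Bessel function: two lemmas}
\label{sec:zeros}

\begin{lemma}[P\'olya]
\label{lem:product}
For every $x>0$ there are numbers $\nu_k(x)>0$, with
$\sum_k\nu_k(x)^{-2}<\infty$, such that for every $\ga\in\bbC$
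\begin{equation}
\label{eq:product}
K_\ga(x)\,=\,K_0(x)\prod_k\left(1+\frac{\ga^2}{\nu_k(x)^2}\right)\,.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $K_\ga(x)=0$ and set $w(t):=K_\ga(e^t)$. Then $w(\log x)=0$, and
$w''=(e^{2t}+\ga^2)w$ by \eqref{eq:ode}. By \eqref{eq:rec} and \eqref{eq:infty},
$w$ and $w'$ decay faster than any exponential as $t\to\infty$, and $w(t)\neq0$
for large $t$. Multiplying the equation by $\overline w$ and integrating by
parts gives
\[
-\ga^2\int_{\log x}^\infty|w|^2\dd t\,=\,
\int_{\log x}^\infty\left(|w'|^2+e^{2t}|w|^2\right)\dd t\,,
\]
so $\ga^2$ is real and negative. Next, for $\ga\ne0$,
\[
|K_\ga(x)|\,\le\,\int_0^\infty e^{|\ga|t-xe^t/2}\dd t\,\le\,
(2/x)^{|\ga|}\,\Gamma(|\ga|)\,.
\]
Hence $K_\ga(x)$ is an entire function of $z=\ga^2$ of order at most $1/2$,
whose zeros are negative. Hadamard's theorem gives \eqref{eq:product}.
\end{proof}

For $n\ge1$ we introduce the power sums
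\begin{equation}
\label{eq:Sn}
S_n(x)\,:=\,\sum_k\nu_k(x)^{-2n}\,\le\,S_1(x)^n\,.
\end{equation}
Comparing the coefficients of $\ga^2$ in \eqref{eq:K} and \eqref{eq:product} we
find
\begin{equation}
\label{eq:S1}
S_1(x)\,=\,\frac1{2K_0(x)}\int_0^\infty t^2e^{-x\cosh t}\dd t\,,
\end{equation}
so $S_1$ is continuous on $(0,\infty)$. From now on
\[
L\,=\,L(x)\,:=\,\log(2/x)-\gamma\,.
\]
The idea of the second lemma is that, for small $x$, the weight $e^{-x\cosh t}$
is close to the indicator of $[0,L]$. The shift by $\gamma$ makes the integral
of the error vanish in the limit.

\begin{lemma}
\label{lem:small}
As $x\searrow0$ we have $K_0(x)\sim L$ and $S_1(x)\sim L^2/6$. Moreover, for
every fixed $a\in\bbR$,
\begin{equation}
\label{eq:sign}
\lim_{x\searrow0}K_{i\pi/(L+a)}(x)\,=\,a\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\le1$, so that $L>0$, and set
\[
r_x(u)\,:=\,\left(e^{-x\cosh(L+u)}-\ind_{u<0}\right)\ind_{u>-L}\,.
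\]
For every continuous $\phi$ of at most polynomial growth we then have
\begin{equation}
\label{eq:box}
\int_0^\infty\phi(t)e^{-x\cosh t}\dd t\,=\,
\int_0^L\phi(t)\dd t+\int_\bbR\phi(L+u)\,r_x(u)\dd u\,.
\end{equation}
If $u>-L$, the number
\[
y\,:=\,x\cosh(L+u)\,=\,e^{u-\gamma}\left(1+e^{-2(L+u)}\right)
\]
lies between $e^u/2$ and $2e^u$. Using $1-e^{-y}\le y$ for $u<0$ and
$e^{-y}\le1/y$ for $u\ge0$, we see that for every $u\in\bbR$
\[
|r_x(u)|\,\le\,2e^{-|u|}
\qquad\text{and}\qquad
\lim_{x\searrow0}r_x(u)\,=\,r(u)\,:=\,\exp(-e^{u-\gamma})-\ind_{u<0}\,.
\]
Integration by parts on each half-line, followed by the substitution
$v=e^{u-\gamma}$, gives
\[
\int_\bbR r(u)\dd u\,=\,\int_0^\infty(\gamma+\log v)e^{-v}\dd v
\,=\,\gamma+\Gamma'(1)\,=\,0\,.
\]

For $\phi(t)=1$ and $\phi(t)=t^2$, the right-hand side of \eqref{eq:box} is
$L+O(1)$ and $L^3/3+O(L^2)$ respectively. With \eqref{eq:S1}, this proves the
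first two claims.

Now take $\phi(t)=\cos(\nu t)$ with $\nu=\pi/(L+a)$, so that the left-hand side
of \eqref{eq:box} is $K_{i\nu}(x)$. We have $\nu\to0$ and $\nu L=\pi-\nu a$.
The first term on the right is therefore $\sin(\nu a)/\nu$, which tends to $a$.
In the second term $\phi(L+u)\to-1$ for every $u$, so by dominated convergence
this term tends to $-\int_\bbR r=0$.
\end{proof}

\section{Free energy and singularity: the proof of Theorem~\ref{th:main}}
\label{sec:proof}

By \eqref{eq:rec}, whenever $K_\ga(x)\ne0$ we have
\begin{equation}
\label{eq:logder}
f(\ga,x)\,=\,-\ga-x\,\frac{K_\ga'(x)}{K_\ga(x)}\,,
\qquad\text{and hence}\qquad f(\ga,x)\,=\,f(-\ga,x)-2\ga\,.
\end{equation}

\subsection{Analyticity off the imaginary axis}

Let $\Re\ga>0$. The substitution $y=xe^t/2$ in \eqref{eq:K} gives
\[
\Phi(\ga,x)\,:=\,2(x/2)^\ga K_\ga(x)\,=\,
\int_0^\infty y^{\ga-1}e^{-y-x^2/(4y)}\dd y\,.
\]
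The last integral is jointly continuous on $\{\Re\ga>0\}\times[0,\eta]$ and
holomorphic in $\ga$. It never vanishes there: for $x>0$ this follows from
Lemma~\ref{lem:product}, and for $x=0$ the integral is $\Gamma(\ga)$. So
\[
f(-\ga,x)\,=\,\frac{xK_{\ga+1}(x)}{K_\ga(x)}\,=\,
\frac{2\,\Phi(\ga+1,x)}{\Phi(\ga,x)}
\]
also extends to a jointly continuous function on that set, holomorphic in
$\ga$. By \eqref{eq:logder} the same is true of $f(\ga,x)$. Integrating over the
compact interval $[0,\eta]$ proves absolute convergence for $\Re\ga\neq0$, and
item (1).

\subsection{Smoothness on the real axis}

From now on $\ga$ is real. With $h(y):=\log(1+y^2)$, Lemma~\ref{lem:product}
reads
\begin{equation}
\label{eq:g}
g(\ga,x)\,:=\,\log K_\ga(x)\,=\,\log K_0(x)+\sum_kh\big(\ga/\nu_k(x)\big)\,.
\end{equation}
We have $0\le h(y)\le y^2$ and $|h'(y)|\le2|y|$. Since
$h'(y)=(y+i)^{-1}+(y-i)^{-1}$, we also have $|h^{(m)}|\le2(m-1)!$ on $\bbR$.
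Finally $\sum_k\nu_k^{-m}\le S_1^{m/2}$ for $m\ge2$, because
$\nu_k^{-1}\le S_1^{1/2}$ for every $k$. Therefore, for fixed $x$, the series
\eqref{eq:g} can be differentiated term by term in $\ga$ any number of times,
and
\begin{equation}
\label{eq:bounds}
\begin{gathered}
|g|\,\le\,|\log K_0|+\ga^2S_1\,,\qquad
|\partial_\ga g|\,\le\,2|\ga|S_1\,,\\
|\partial_\ga^mg|\,\le\,2(m-1)!\,S_1^{m/2}\quad\text{for }m\ge2\,.
\end{gathered}
\end{equation}
These bounds are continuous in $x>0$. By Lemma~\ref{lem:small}, each of them
grows at most like a power of $\log(1/x)$ as $x\searrow0$, uniformly for $\ga$
in bounded sets. In particular they are integrable on $(0,\eta)$, and
$xg(\ga,x)\to0$ as $x\searrow0$.

By \eqref{eq:logder}, $f=-\ga-x\,\partial_xg$. We integrate by parts on
$[\gd,\eta]$ and let $\gd\searrow0$. Since $f>0$, we find that $f(\ga,\cdot)$ is
integrable, also for $\ga=0$, and that
\begin{equation}
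\label{eq:key}
F(\ga)\,=\,-\eta\ga-\eta\,g(\ga,\eta)+\int_0^\eta g(\ga,x)\dd x\,.
\end{equation}
By \eqref{eq:bounds} we can differentiate under the integral sign any number of
times. This proves item (2).

\subsection{The Taylor coefficients}

Since $g$ is even in $\ga$, \eqref{eq:key} gives $c_1=-\eta$ and $c_{2n+1}=0$
for $n\ge1$. By \eqref{eq:g}, for $n\ge1$,
\[
\frac{\partial_\ga^{2n}g(0,x)}{(2n)!}\,=\,\frac{(-1)^{n+1}}n\,S_n(x)\,.
\]
So $S_n$ is continuous, and \eqref{eq:key} yields the exact formula
\begin{equation}
\label{eq:exact}
c_{2n}\,=\,\frac{(-1)^{n+1}}n
\left(\int_0^\eta S_n(x)\dd x-\eta\,S_n(\eta)\right)\,.
\end{equation}

Fix $a>0$. By \eqref{eq:sign}, for small $x$ the real continuous function
$\nu\mapsto K_{i\nu}(x)$ takes opposite signs at $\pi/(L+a)$ and $\pi/(L-a)$.
Hence there is an index $j=j(x)$ such that
\[
L-a\,<\,\pi/\nu_j\,<\,L+a\,.
\]
Since $S_1\sim L^2/6$, it follows that
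\[
\sum_{k\ne j}\left(\frac{\nu_j}{\nu_k}\right)^2\,=\,\nu_j^2S_1-1
\ \stackrel{x\searrow0}{\longrightarrow}\ \frac{\pi^2}6-1\,<\,\frac23\,.
\]
As soon as this sum is at most $2/3$, we have
$\sum_{k\ne j}(\nu_j/\nu_k)^{2n}\le(2/3)^n$ for all $n\ge1$. So there is
$\gd\in(0,\eta)$, with $L(\gd)>a$, such that for all $x\in(0,\gd]$ and all
$n\ge1$
\begin{equation}
\label{eq:sandwich}
(L-a)^{2n}\,\le\,\pi^{2n}S_n(x)\,\le\,\big(1+(2/3)^n\big)(L+a)^{2n}\,.
\end{equation}

Below, $C$ and the implied constants do not depend on $n$. The substitution
$v=L(x)\pm a$ gives
\[
\int_0^\gd(L\pm a)^{2n}\dd x\,=\,
2e^{-\gamma\pm a}\int_{L(\gd)\pm a}^\infty v^{2n}e^{-v}\dd v\,=\,
2e^{-\gamma\pm a}(2n)!+O(C^n)\,.
\]
On $[\gd,\eta]$ we have $S_n\le S_1^n\le C^n$. Hence the integral over this
interval and the term $\eta S_n(\eta)$ in \eqref{eq:exact} are also $O(C^n)$.
Since $C^n=o((2n)!)$, we conclude from \eqref{eq:exact} and \eqref{eq:sandwich}
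that, as $n\to\infty$,
\[
2e^{-\gamma-a}+o(1)\,\le\,
\frac{(-1)^{n+1}\,n\,\pi^{2n}}{(2n)!}\,c_{2n}\,\le\,2e^{-\gamma+a}+o(1)\,.
\]
As $a>0$ is arbitrary and $(2n)!/n=2\,(2n-1)!$, this is \eqref{eq:main}. Item
(3) is proved, and with it Theorem~\ref{th:main}. \qed

\end{document}
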